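\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ts}{T_{\mathsf s}}
\newcommand{\Tt}{T_{\mathsf t}}
\newcommand{\aux}{\mathcal G}
\newcommand{\RST}{\textsc{RST with Small Diameter}}
\newcommand{\yes}{\textsf{YES}}

\title{Tight Bounds for Reconfiguration of\\ Spanning Trees with Small Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when one spanning tree can be turned into another by edge flips without the diameter ever exceeding a given bound. Bousquet et al.\ proved that this is decidable in polynomial time for unweighted graphs; on $n$ vertices and $m$ edges, their algorithm makes $O(m^6)$ shortest path computations. We solve the problem for arbitrary nonnegative edge lengths in $O(m^2n\log n)$ time. Under the Strong Exponential Time Hypothesis, the exponent is optimal at every edge density, even for unweighted graphs. Our algorithm also finds a transformation with $O(mn^2)$ flips whenever one exists, and with $O(mn\min\{W,n\})$ flips if the lengths lie in $\{1,\dots,W\}$. These bounds are unconditionally optimal up to a constant factor, for every density and every $W$.
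\end{abstract}

\section{Introduction}

In combinatorial reconfiguration, the feasible solutions of a search problem are linked by small modifications, and the task is to decide whether one given solution can be reached from another. The complexity of such questions has been studied systematically since the work of Ito et al.~\cite{Ito}; see \cite{Heuvel,Nishimura} for surveys.

Our solutions are the spanning trees of a simple connected graph $G=(V,E)$ with $n$ vertices and $m$ edges. An \emph{edge flip} replaces one edge of a spanning tree so that a different spanning tree results, and the two trees are then \emph{adjacent}. A \emph{reconfiguration sequence} is a sequence of spanning trees in which consecutive trees are adjacent. In a communication network, edges have delays, and the diameter of a tree is the worst delay between two nodes. Hassin and Tamir~\cite{HT} showed how to minimize it through the absolute $1$-center problem, and Italiano and Ramaswami~\cite{IR} studied how to choose the best single flip. We want to control the diameter along a whole sequence of flips.

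\begin{center}
\fbox{\parbox{0.94\textwidth}{\RST\\
\textbf{Input:} A graph $G$ with lengths $w\colon E\to\mathbb R_{\ge0}$, a number $d$, and spanning trees $\Ts,\Tt$ of diameter at most $d$.\\
\textbf{Question:} Does some reconfiguration sequence lead from $\Ts$ to $\Tt$ using only trees of diameter at most $d$?}}
\end{center}

Bousquet, Ito, Kobayashi, Mizuta, Ouvrard, Suzuki and Wasa~\cite{BIK} introduced this problem for unit lengths, and their main theorem is that this case is solvable in polynomial time. They consider $O(m^2)$ pairs of possible centers, try $O(m^4)$ guesses for each pair, and compute a shortest path tree for each guess. Their method uses the fact that a center can be taken to be a vertex or the midpoint of an edge, which fails for general lengths. Related work concerns the number of leaves~\cite{Leaves}, distributed models~\cite{GKP} and Hamiltonian paths~\cite{Kazazi}. Fine-grained lower bounds are known for independent set reconfiguration~\cite{Lampis}. For \RST, we know of no faster algorithm, no algorithm for general lengths and no earlier lower bound.

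\subsection*{Our Results}

We extend the theorem of \cite{BIK} to all nonnegative lengths and determine both the time and the number of flips that the problem requires. Additions, subtractions, halvings and comparisons of lengths are counted at unit cost.

\begin{theorem}\label{thm:alg}
\RST\ can be solved deterministically in $O(m^2n\log n)$ time. For a \yes-instance, a reconfiguration sequence with $O(mn^2)$ flips can be found in the same time. If all lengths lie in $\{1,\dots,W\}$, this sequence has $O(mn\min\{W,n\})$ flips.
\end{theorem}

We follow the plan of \cite{BIK}: trees with a common center are reconfigurable to each other, so one searches an auxiliary graph on centers, and only certain extremal moves between centers are needed. We describe every move by two balls that together cover $V$. The two base points of such a cover already occur in the case analysis of \cite[Section~8]{BIK}. Making the cover the main object replaces that analysis by a short compactness argument (Theorem~\ref{thm:lens}). It also reduces the search to $O(m^2)$ problems about $n$ rectangles in the plane (Theorem~\ref{thm:forest}).

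The Strong Exponential Time Hypothesis (SETH)~\cite{IP} states that for every $\varepsilon>0$ there is a $k$ such that $k$-SAT on $N$ variables cannot be solved in $O(2^{(1-\varepsilon)N})$ time.

\begin{theorem}\label{thm:seth}
Fix a rational $\alpha\in[1,2]$ and $\varepsilon>0$. Unless SETH fails, \RST\ cannot be solved in $O(n^{2\alpha+1-\varepsilon})$ time, even for unit lengths and $m=O(n^\alpha)$.
\end{theorem}

Thus, under SETH, the exponent is exactly $3$ for sparse graphs and exactly $5$ for dense graphs. The reduction lists partial assignments in the manner of \cite{Williams,PW}. There are five lists: four are encoded by the ends of the two edges that carry the balls, and the fifth by the radii.

\begin{theorem}\label{thm:long}
For all integers $\nu\ge3$, $\nu\le\mu\le\nu^2$ and $W\ge1$, there is a \yes-instance with $n=\Theta(\nu)$, $m=\Theta(\mu)$ and lengths in $\{1,\dots,W\}$ that requires $\Omega(mn\min\{W,n\})$ flips. For $W=1$, one can take $d=13$.
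\end{theorem}

The worst-case number of flips is therefore $\Theta(mn^2)$ in general and $\Theta(mn)$ for unit lengths; in the latter case the upper bound is implicit in \cite{BIK}. The construction forces the center along a long path in a three-dimensional grid, and forces $\Omega(n)$ leaves to move every few steps.

\subsection*{Organization}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, with two steps postponed to Sections~\ref{sec:forest} and~\ref{sec:lens}. Theorems~\ref{thm:seth} and~\ref{thm:long} are proved in Sections~\ref{sec:seth} and~\ref{sec:long}, and Section~\ref{sec:end} lists remaining questions.

\section{Preliminaries}\label{sec:pre}

We assume that $n\ge3$ and that all lengths are positive. This loses nothing: for small $\varepsilon>0$, replacing zero lengths by $\varepsilon$ and $d$ by $d+n\varepsilon$ does not change which trees are allowed, and $\varepsilon$ can be kept symbolic.

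We view each edge $e$ as a segment of length $w(e)$. A \emph{point} is a vertex or a point inside an edge. The distance between points $p,q$ within a subgraph $H$ is $\dist_H(p,q)$, and $\dist:=\dist_G$. Diameters are measured between vertices. We write $[k]:=\{1,\dots,k\}$.

A spanning tree is \emph{feasible} if its diameter is at most $d$, and all reconfiguration sequences below consist of feasible trees. Put $\rho:=d/2$. A \emph{center} of a connected spanning subgraph $H$ is a point $p$ of $H$ with $\dist_H(p,v)\le\rho$ for all $v\in V$. Let $Z$ be the set of centers of $G$.

Let $A$ be a subtree of a tree $T$, and let $g$ be the midpoint of a longest path of $A$. Every vertex of $A$ is within $\diam(A)/2$ of $g$. From any point $p$ of $T$, the path to one of the two ends of that longest path passes through $g$. Hence
\begin{equation}\label{eq:mid}
\max_{v\in V(A)}\dist_T(p,v)=\dist_T(p,g)+\diam(A)/2 .
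\end{equation}
In particular, a spanning tree is feasible exactly when it has a center.

A shortest path tree from a point inside a long edge need not contain that whole edge, so we use a slightly wider notion. Let $G_p$ be $G$ with $p$ made into a vertex. If $T'$ is a spanning tree of $G_p$, the edges of $G$ that lie entirely in $T'$ form a spanning tree $T$ of $G$, with the same distances on $V$. We call $T$ a \emph{$p$-tree} if it arises from some $T'$ with $\dist_{T'}(p,v)\le\rho$ for all $v\in V$. Every $p$-tree is feasible, and every tree with center $p$ is a $p$-tree. The next lemma and its proof carry over from \cite[Section~6]{BIK}.

\begin{lemma}\label{lem:same}
For $p\in Z$, there is a $p$-tree, and any two $p$-trees are joined by at most $2n$ flips.
\end{lemma}
\begin{proof}
A shortest path tree $S$ of $G_p$ from $p$ gives a $p$-tree. Let $T'$ give another one, and root both at $p$. Process the vertices $v\ne p$ by increasing $\dist(p,v)$, replacing the parent edge of $v$ in $T'$ by its parent edge in $S$. The new parent is already joined to $p$ by its path in $S$, which avoids $v$. So we keep a spanning tree, and no depth increases. Each of these at most $n$ steps causes at most one flip in $G$.
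\end{proof}

\section{The Algorithm (Proof of Theorem~\ref{thm:alg})}\label{sec:alg}

We first relate flips to covers by two balls, then define an auxiliary graph, and finally show how to use it.

\subsection{Covers and Lenses}

Given points $g_1,g_2$ and numbers $\ell_1,\ell_2\ge0$, define the \emph{label} of $v\in V$ by
\[
f(v):=\min\{\ell_1+\dist(g_1,v),\ \ell_2+\dist(g_2,v)\}.
\]
The tuple $(g_1,\ell_1,g_2,\ell_2)$ is a \emph{cover} if every label is at most $\rho$. Its \emph{size} is $\ell_1+\ell_2$, and it is \emph{tight} if its size equals $\dist(g_1,g_2)$. Its \emph{lens} is the set of points $p$ with $\dist(p,g_i)\le\ell_i$ for both $i$. Every point $p$ of the lens satisfies
\begin{equation}\label{eq:label}
\dist(p,v)\le f(v)\qquad(v\in V),
\end{equation}
so lenses are subsets of $Z$. A \emph{shift} moves $g_i$ along a path of length $\varepsilon\le\ell_i$ and decreases $\ell_i$ by $\varepsilon$. It raises no label, so it takes covers to covers.

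\begin{lemma}\label{lem:flip}
If $T_1$ and $T_2$ are adjacent feasible trees, then one lens contains all centers of both.
\end{lemma}
\begin{proof}
Let $A_1,A_2$ be the two components of $T_1\cap T_2$. Let $g_i$ be the midpoint of a longest path of $A_i$, and put $\ell_i:=\rho-\diam(A_i)/2$. This is a cover. By \eqref{eq:mid}, each center $p$ of $T_j$ satisfies $\dist(p,g_i)\le\dist_{T_j}(p,g_i)\le\ell_i$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $p\ne q$ lie in the lens of a tight cover. After shifts that keep the cover tight and keep $p,q$ in its lens, there are shortest $g_1$-$g_2$ paths $P\ni p$ and $Q\ni q$ that share only their ends.
\end{lemma}
\begin{proof}
By tightness, $p$ and $q$ lie on shortest $g_1$-$g_2$ paths, both at distance $\ell_1$ from $g_1$. A common point of the two paths has the same position on both. Shift $g_1$ to the last common point before position $\ell_1$, and $g_2$ to the first common point after it.
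\end{proof}

\begin{lemma}\label{lem:tight}
If $p,q$ lie in the lens of a tight cover, then some $p$-tree is equal or adjacent to some $q$-tree.
\end{lemma}
\begin{proof}
Assume $p\neq q$, and let $C:=P\cup Q$ be the cycle from Lemma~\ref{lem:cycle}. A vertex $v$ of $C$ has $\dist_C(g_i,v)=\dist(g_i,v)$ for both $i$. Hence $\dist_C(p,v)$ and $\dist_C(q,v)$ are at most $f(v)$.

Since $g_1,g_2$ lie on $C$, every vertex $v$ outside $C$ has a neighbor $u$ with $f(u)+w(uv)=f(v)$. Add one such edge to $C$ for each $v$. Labels decrease along these edges, so the resulting spanning subgraph $H$ is connected and has $n$ edges. By induction on the label, $\dist_H(p,v)$ and $\dist_H(q,v)$ are at most $f(v)\le\rho$ for all $v\in V$. Shortest path trees of $H$ from $p$ and from $q$ thus give a $p$-tree and a $q$-tree. Each omits just one edge of $H$.
\end{proof}

\subsection{The Auxiliary Graph}

\paragraph{Cells.}
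The point at position $t$ on an edge $xy$ has distance
\[
\min\{t+\dist(x,v),\ w(xy)-t+\dist(y,v)\}
\]
from a vertex $v$. For every $v$, cut the edge at the position where the two terms agree. This divides it into at most $n+1$ closed pieces. If the lengths lie in $[W]$, all cuts are at multiples of $1/2$, so there are at most $2W$ pieces. On a piece, every function $\dist(\cdot,v)$ is affine. Hence the piece meets $Z$ in a closed interval, which we call a \emph{cell} if it is nonempty.

Take a shortest path tree from an interior point of a piece. As its root moves within the piece, it remains a shortest path tree. Thus each cell $c$ has a tree $T_c$ that is a $p$-tree for all $p\in c$.

\paragraph{Canonical pairs.}
Split every edge at its midpoint into two \emph{half-edges}. For each ordered pair $x,x'$ of ends of half-edges, fix a shortest path $P_{xx'}$. A \emph{frame} is a tuple $(x,y,x',y')$ such that $xy$ and $x'y'$ are distinct half-edges. There are $O(m^2)$ frames.

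Fix a frame, and let $\omega,\omega'$ be the lengths of its half-edges. Consider the walk that goes from $y$ to $x$ along the first half-edge, follows $P_{xx'}$, and goes to $y'$ along the second half-edge. Parametrize it by arc length as $p(s)$, where $-\omega\le s\le\dist(x,x')+\omega'$ and $p(0)=x$. In the same way, let $q(t)$ traverse $xy$, $P_{yy'}$ and $y'x'$, with $q(0)=y$. Put $s':=\dist(x,x')-s$, $t':=\dist(y,y')-t$, and
\begin{equation}\label{eq:frame}
\delta:=\frac{\omega+t-s}{2},\quad \ell_1:=\frac{\omega+s+t}{2},\quad
\delta':=\frac{\omega'+t'-s'}{2},\quad \ell_2:=\frac{\omega'+s'+t'}{2}.
\end{equation}
Let $K$ be the convex set of pairs $(s,t)$ satisfying
\begin{gather*}
0\le\delta\le\omega,\qquad 0\le\delta'\le\omega',\qquad \ell_1,\ell_2\ge0,\\
\delta+\dist(x,y')+\omega'-\delta'\ge\ell_1+\ell_2,\qquad
\omega-\delta+\dist(y,x')+\delta'\ge\ell_1+\ell_2 .
\end{gather*}
Each of these conditions is a bound on $s+t$ or on $s-t$.

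For $(s,t)\in K$, let $g_1$ be the point at position $\delta$ from $x$ on $xy$, and let $g_2$ be the point at position $\delta'$ from $x'$ on $x'y'$. Along their respective walks, both $p(s)$ and $q(t)$ come $\ell_1$ after $g_1$ and $\ell_2$ before $g_2$. A $g_1$-$g_2$ path leaves $xy$ through one end and enters $x'y'$ through one end. The choices $(x,x')$ and $(y,y')$ give length $\ell_1+\ell_2$, and the other two give no less by the definition of $K$. So $\dist(g_1,g_2)=\ell_1+\ell_2$. The labels are
\begin{equation}\label{eq:four}
\begin{split}
f(v)=\min\{&\omega+s+\dist(y,v),\ \ \omega'+s'+\dist(y',v),\\
&\omega+t+\dist(x,v),\ \ \omega'+t'+\dist(x',v)\}.
\end{split}
\end{equation}
Two terms depend only on $s$, and two only on $t$. Therefore the condition $f(v)>\rho$ describes an open axis-parallel rectangle $R_v$, possibly empty.

We call $(s,t)$ \emph{free} if it lies in $K\setminus\bigcup_{v\in V}R_v$, and we then call $(p(s),q(t))$ a \emph{canonical pair}. By construction, a canonical pair lies in the lens of a tight cover.

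\paragraph{The graph.}
The vertices of the auxiliary graph $\aux$ are the cells. Two cells are adjacent if they intersect, or if some canonical pair has one point in each. A \emph{class} is the union of the cells in a component of $\aux$. The classes partition $Z$ into finitely many closed sets. In particular, a connected subset of $Z$ lies in one class.

\subsection{Correctness and Running Time}

The next two theorems are proved in Sections~\ref{sec:forest} and~\ref{sec:lens}.

\begin{theorem}\label{thm:forest}
In $O(m^2n\log n)$ time, one can compute the cells and a spanning tree of each component of $\aux$, together with a common point or a free pair of a frame certifying each chosen edge.
\end{theorem}

\begin{theorem}\label{thm:lens}
Any two points of a lens lie in the same class.
\end{theorem}

\begin{proposition}\label{prop:char}
Let $p_{\mathsf s}$ and $p_{\mathsf t}$ be centers of $\Ts$ and $\Tt$. The following are equivalent.
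\begin{enumerate}
\item[(a)] $\Ts$ is reconfigurable to $\Tt$.
\item[(b)] There is a finite sequence of points from $p_{\mathsf s}$ to $p_{\mathsf t}$ in which consecutive points lie in a common lens or in a common connected subset of $Z$.
\item[(c)] $p_{\mathsf s}$ and $p_{\mathsf t}$ lie in the same class.
\end{enumerate}
If these hold, then $O(n\,|V(\aux)|)$ flips suffice.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:flip} gives (a)$\Rightarrow$(b), and Theorem~\ref{thm:lens} gives (b)$\Rightarrow$(c). If $c,c'$ are adjacent cells, then $T_c$ and $T_{c'}$ are joined by at most $4n+1$ flips, by Lemmas~\ref{lem:same} and~\ref{lem:tight}. Assuming (c), follow a path of $\aux$ from a cell containing $p_{\mathsf s}$ to a cell containing $p_{\mathsf t}$, and apply Lemma~\ref{lem:same} at both ends.
\end{proof}

\begin{algorithm}[ht]
\caption{Deciding \RST}\label{alg:main}
Let $p_{\mathsf s},p_{\mathsf t}$ be the midpoints of longest paths of $\Ts,\Tt$\;
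Compute the cells and the forest of Theorem~\ref{thm:forest}\;
Answer \yes\ exactly when $p_{\mathsf s}$ and $p_{\mathsf t}$ lie in the same class\;
\end{algorithm}

Algorithm~\ref{alg:main} is thus correct and runs in $O(m^2n\log n)$ time. There are at most $m(n+1)$ cells, and at most $2Wm$ when the lengths lie in $[W]$. This gives the stated numbers of flips. To list the flips, follow a path in the computed forest. The constructions above need $O(1)$ shortest path computations for each of its $O(mn)$ edges, which takes $O(m^2n\log n)$ time in total. Theorem~\ref{thm:alg} follows.

\section{Proof of Theorem~\ref{thm:forest}}\label{sec:forest}

We need a variant of Bentley's sweep for unions of rectangles~\cite{Bentley}.

\begin{lemma}\label{lem:sweep}
Suppose $O(N)$ products of intervals in $[N]\times[N]$ are given. Let $B$ be the bipartite graph that joins row $i$ to column $j$ when $(i,j)$ lies in none of them. A forest in $B$ with the same components as $B$ can be found in $O(N\log N)$ time.
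\end{lemma}
\begin{proof}
Sweep over the rows, keeping a balanced binary tree whose leaves are the columns. Each product that meets the current row adds one to the counters of the $O(\log N)$ maximal subtrees inside its column interval. For a node $u$, let $U(u)$ be the set of leaves below $u$ whose path to $u$, ends included, has only zero counters. We store one element of $U(u)$ if there is one. At the root, $U$ is the neighborhood of the current row. Inserting or deleting a product affects $O(\log N)$ nodes, which we update and \emph{mark}. Initially all nodes are marked.

We output edges of $B$ while maintaining the following invariant: for every unmarked $u$, the set $U(u)$ lies in one component of the graph output so far. If the current row $i$ has a neighbor, we visit the root. To \emph{visit} $u$, output the edge from $i$ to the stored element of $U(u)$. If $u$ is marked, also visit those children whose sets $U$ are nonempty, and unmark $u$.

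All visited nodes have zero counters, so all output edges belong to $B$. By induction and the invariant, a visit to $u$ connects all of $U(u)$ to $i$. Hence the invariant persists, and the final output has the components of $B$. There are at most $N$ visits to the root and at most two further visits per marking. This gives $O(N\log N)$ edges, from which a graph search extracts the forest.
\end{proof}

We compute shortest paths between all pairs of vertices in $O(n^3)$ time, and all cells in $O(mn^2)$ time. Afterwards a distance between ends of half-edges takes constant time, and a path $P_{xx'}$ takes $O(n)$ time. We maintain a union-find structure on the cells and record a certificate for every successful merge. We first merge intersecting cells; such cells are consecutive on an edge or contain a common vertex. It remains to process one frame in $O(n\log n)$ time.

Let $\Sigma:=\{-\omega,\,0,\,\dist(x,x'),\,\dist(x,x')+\omega'\}$ be the parameters of $y,x,x',y'$ on the walk $p$. Cut the $s$-axis at the numbers
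\[
\sigma\pm\bigl(\rho-\dist(p(\sigma),v)\bigr)\qquad(\sigma\in\Sigma,\ v\in V).
\]
The cut points and the remaining open intervals are the \emph{$s$-atoms}. Define the $t$-atoms from $q$ in the same way. Let $B$ join an $s$-atom $I$ to a $t$-atom $J$ if $I\times J$ contains a free pair.

By \eqref{eq:four}, each $R_v$ is a union of products of atoms. Since $K$ is convex, the atoms $J$ with $(I\times J)\cap K\ne\emptyset$ are consecutive for each $I$, and binary search finds their range. So the non-edges of $B$ are described by the $n$ rectangles $R_v$ and at most two more products per row. Lemma~\ref{lem:sweep} gives a forest with the components of $B$ in $O(n\log n)$ time. For each of its $O(n)$ edges $IJ$, choose $(s,t)\in(I\times J)\cap K$; this pair is free. Locate cells containing $p(s)$ and $q(t)$ by binary search, and merge them.

We check that no needed merge is missed. Let $(s,t)$ be free, with $s\in I$. From $s=\ell_1-\delta$ we get $|s+\omega|=\omega+s$ and $|s|\le\ell_1+\delta=\omega+t$. The same holds with primes. By \eqref{eq:four}, for each $v\in V$ there is therefore a $\sigma\in\Sigma$ with
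\[
|s-\sigma|+\dist(p(\sigma),v)\le\rho .
\]
By the choice of the cuts, this inequality holds throughout $I$. So $p$ maps the part of $I$ in its domain onto a connected subset of $Z$. All cells meeting this subset have already been merged through intersections. The same is true for $t$-atoms. Hence the merges along the forest imply the merge for every canonical pair of the frame.\qed

\section{Proof of Theorem~\ref{thm:lens}}\label{sec:lens}

Suppose that the lens of some cover contains points $p,q$ from different classes. There are finitely many classes and they are closed, so the tuples $(g_1,\ell_1,g_2,\ell_2,p,q)$ with this property and with bounded size form a compact set. Choose one of minimum size. Since $p\ne q$, both $\ell_i$ are positive.

We first show that the cover is tight. Otherwise $\dist(g_1,g_2)<\ell_1+\ell_2$, and a shortest $g_1$-$g_2$ path has a point $r$ with $\dist(r,g_i)<\ell_i$ for both $i$. This point lies in $Z$, and its class differs from that of $p$ or $q$, say $p$. Shift $g_1$ slightly towards $p$; if $g_1=p$, just decrease $\ell_1$ slightly. The new lens still contains $p$ and $r$, contrary to minimality.

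By Lemma~\ref{lem:cycle}, we may assume that shortest $g_1$-$g_2$ paths $P\ni p$ and $Q\ni q$ form a cycle $C$. Orient $C$ so that $P$ runs from $g_1$ to $g_2$. Let $yx$ be the half-edge of $C$, directed from $y$ to $x$, that contains $g_1$ and has $y\ne g_1$. Let $x'y'$ be the half-edge, directed from $x'$ to $y'$, that contains $g_2$ and has $x'\ne g_2$. A half-edge is shorter than half of $C$, whereas $g_1$ and $g_2$ are opposite on $C$. So these half-edges are distinct, and $(x,y,x',y')$ is a frame.

The path $P$ visits $g_1,x,x',g_2$ in this order, and $Q$ visits $g_1,y,y',g_2$. Let $s$ be the signed position of $p$ on $P$, measured from $x$ towards $g_2$. Let $t$ be that of $q$ on $Q$, measured from $y$. Then \eqref{eq:frame} returns the given cover. As this cover is tight, $(s,t)$ is free, and so $p(s)$ and $q(t)$ lie in one class.

If $p$ is not between $x$ and $x'$ on $P$, then $p=p(s)$. Otherwise, shift $g_1$ to $x$ and $g_2$ to $x'$. We obtain the cover $(x,s,x',s')$, whose lens contains $p$ and $p(s)$. It has smaller size because $x'\ne g_2$. By minimality, $p$ and $p(s)$ lie in one class. Since $y\ne g_1$, the same argument puts $q$ and $q(t)$ in one class. Thus $p$ and $q$ lie in one class, a contradiction.\qed

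\section{Lower Bound on Time (Proof of Theorem~\ref{thm:seth})}\label{sec:seth}

Both lower bounds use the following two devices. A \emph{comb} between $c$ and $c'$ consists of a new $c$-$c'$ path of unit edges, its \emph{spine}, and some leaves, its \emph{teeth}. Each tooth is attached by a unit edge to an inner vertex of the spine, its \emph{base}. A path without teeth bounds the labels of its ends.

\begin{lemma}\label{lem:bare}
Suppose $c$ and $c'$ are joined by three internally disjoint paths, each with $\Lambda$ unit edges and with all inner vertices of degree two in $G$. Then every cover satisfies $f(c)+f(c')+\Lambda\le2\rho+1$.
\end{lemma}
\begin{proof}
One of the paths has neither $g_1$ nor $g_2$ in its interior. Its vertex at position $r$ has label $\min\{f(c)+r,\,f(c')+\Lambda-r\}$. Take the largest integer $r\le\Lambda$ with $f(c)+r\le\rho$. If $r=\Lambda$, add the inequality $f(c')\le\rho$. Otherwise, add $f(c')+\Lambda-r-1\le\rho$, which comes from the next vertex.
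\end{proof}

\paragraph{Reduction.}
Take a $k$-CNF formula with $N$ variables and $M=N^{O(1)}$ clauses. Divide the variables into three groups of size $N/(2\alpha+1)$ and two groups of size $(\alpha-1)N/(2\alpha+1)$, up to rounding. Let $X,X'$ be the sets of assignments to two groups of the first kind, and let $\theta_1,\dots,\theta_\nu$ be the assignments to the third. Let $Y,Y'$ be the sets of assignments to the other two groups. Put $\theta_i:=\theta_1$ for integers $i\notin[\nu]$, and set
\[
h:=\nu+3,\qquad \rho:=3h+3,\qquad d:=2\rho .
\]
All edges have unit length. The \emph{left side} of the graph is built on $X\cup Y\cup\{a,b,z,c_1,\dots,c_M\}$ as follows.
\begin{itemize}
\item Join every vertex of $X$ to every vertex of $Y$. Join $a$ to all of $X$, and $b$ to all of $Y$.
\item Join $c_j$ to those assignments in $X\cup Y$ that satisfy clause $j$.
\item Join $z$ to all of $X\cup Y$ and to every $c_j$. Attach to $z$ a pendant path of length $h+4$, its \emph{tail}.
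\end{itemize}
The \emph{right side} is built from $X',Y'$ in the same way, with primed names. The sides are connected by:
\begin{itemize}
\item an $a$-$a'$ path $P$ and a $b$-$b'$ path $Q$, each of length $2h-2$;
\item three $a$-$b'$ paths and three $b$-$a'$ paths, called \emph{braces}, each of length $4h+3$;
\item for each $j$, a comb between $c_j$ and $c'_j$ with a spine of length $4h$. Let $u_{j,i}$ be the spine vertex at position $2h-i$ from $c_j$. It carries a tooth exactly when $|i|\le h$ and $\theta_i$ does not satisfy clause $j$.
\end{itemize}
Let $P(s)$ be the point of $P$ at position $h-1+s$ from $a$, and define $Q(s)$ similarly from $b$. The trees $\Ts$ and $\Tt$ are shortest path trees from $P(0)$ and $Q(0)$. They are feasible by Lemma~\ref{lem:Z} below.

\paragraph{Correctness.}
Let $|s|\le h-2$. The distances from $P(s)$ are
\begin{equation}\label{eq:dists}
h+s\ \text{ to } X,\qquad h+s+1\ \text{ to } Y\cup\{z\},\qquad h+s+2\ \text{ to } b,\qquad \text{at most } h+s+2\ \text{ to } c_j .
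\end{equation}
Every shortest path from $P(s)$ to $b$ follows $P$ to $a$ and continues as $a,x,y,b$ with $x\in X$ and $y\in Y$. Indeed, a route along $Q$ has length at least $3h-s>h+s+2$, and a route along a brace or spine has length at least $4h$. The same statements hold on the right side with $-s$ in place of $s$. They hold for $Q(s)$ after exchanging $(a,X)$ with $(b,Y)$ on both sides.

\begin{lemma}\label{lem:Z}
$Z=\{P(s),Q(s): |s|\le h-2\}$.
\end{lemma}
\begin{proof}
Since $\dist(z,z')=2h+2$, a point on one tail is too far from the end of the other to be a center. Hence every center is within $\rho-(h+4)=2h-1$ of both $z$ and $z'$. Every point of the left side is at distance at least $2h$ from $z'$, and symmetrically for the right side. From a center on a comb or brace, the shortest paths to $z$ and $z'$ would thus leave through different ends. This is impossible because $4h>2(2h-1)$. Only the listed points remain.

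Conversely, let $|s|\le h-2$. By \eqref{eq:dists}, all vertices of both sides, tails included, are within $\rho$ of $P(s)$. For each connecting path, its length plus the distances from $P(s)$ to its two ends is at most $6h+4$. So its vertices are within $\rho-1$, and all teeth are within $\rho$. The case of $Q(s)$ is symmetric.
\end{proof}

Thus $Z$ consists of two segments. By Proposition~\ref{prop:char}, we have a \yes-instance exactly when some lens meets both.

\begin{lemma}
Some lens meets both segments if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
Suppose that $x,y,x',y',\theta_s$ form a satisfying assignment, where $s\in[\nu]$. Take
\begin{equation}\label{eq:cover}
g_1=\text{midpoint of }xy,\quad \ell_1=h+s+\tfrac12,\qquad
g_2=\text{midpoint of }x'y',\quad \ell_2=h-s+\tfrac12 .
\end{equation}
Both $P(s)$ and $Q(s)$ are within $\ell_i$ of $g_i$, so it suffices to check that this is a cover. The labels on $X\cup Y\cup\{a,b,z\}$ are at most $h+s+2$, and $f(c_j)\le h+s+3$. The last bound improves by one if $x$ or $y$ satisfies clause $j$. The same holds on the right with $-s$. Since $s\le h-3$, all labels on both sides, tails included, are at most $\rho$. A vertex of $P$, $Q$ or a brace inherits two integer bounds from the ends of its path. Their sum is at most $6h+7=2\rho+1$, so one of them is at most $\rho$. Finally,
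\[
f(u_{j,i})\le\min\{\rho+(s-i),\ \rho-(s-i)\}.
\]
This handles the spines and all teeth with $i\ne s$. If $u_{j,s}$ has a tooth, then one of $x,y,x',y'$ satisfies clause $j$, and the improved bound gives $f(u_{j,s})\le\rho-1$.

Conversely, suppose that a lens contains $p=P(s)$ and $q=Q(t)$. By \eqref{eq:label} and \eqref{eq:dists},
\[
f(b)\ge h+s+2,\quad f(b')\ge h-s+2,\quad f(a)\ge h+t+2,\quad f(a')\ge h-t+2 .
\]
Lemma~\ref{lem:bare}, applied to the braces, gives $f(b)+f(a')\le2h+4$ and $f(a)+f(b')\le2h+4$. Hence $s=t$, and the four lower bounds are equalities.

Say that $g_i$ \emph{serves} $v$ if $f(v)=\ell_i+\dist(g_i,v)$. If $g_i$ serves $b$, then
\[
\dist(p,b)\le\dist(p,g_i)+\dist(g_i,b)\le f(b)=\dist(p,b).
\]
So $g_i$ lies on a shortest $p$-$b$ path and $\ell_i=\dist(p,g_i)$. Moreover $g_i\ne p$, because $p\ne q$ forces $\ell_i>0$. The same applies to the pairs $(p,b')$, $(q,a)$ and $(q,a')$. Apart from their starting points, the shortest $p$-$b$ and $q$-$a$ paths are disjoint from the shortest $p$-$b'$ and $q$-$a'$ paths. Hence, after renaming, $g_1$ serves both $a$ and $b$, and $g_2$ serves both $a'$ and $b'$. Then $g_1$ lies on a path $a,x,y,b$ and is equidistant from $p$ and $q$, so it is the midpoint of $xy$. The same argument applies to $g_2$. The cover therefore has the form \eqref{eq:cover}, for a real number $s$.

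Let $i:=\lfloor s\rfloor$, and suppose that none of $x,y,x',y',\theta_i$ satisfies clause $j$. Then
\[
\ell_1+\dist(g_1,c_j)\ge h+s+3,\qquad \ell_2+\dist(g_2,c_j)\ge 3h-s+1\ge h+s+3 .
\]
So $f(c_j)\ge h+s+3$, and similarly $f(c'_j)\ge h-s+3$. It follows that $f(u_{j,i})\ge\rho-|s-i|>\rho-1$. The tooth at $u_{j,i}$ has label greater than $\rho$, a contradiction.
\end{proof}

The graph has $n=\Theta(M\nu)$ vertices and $O(\nu^\alpha+M\nu)=O(n^\alpha)$ edges, where $\nu=\Theta(2^{N/(2\alpha+1)})$. The instance can be built in $2^{N/2}N^{O(1)}$ time. An $O(n^{2\alpha+1-\varepsilon})$-time algorithm would thus solve $k$-SAT in $O(2^{(1-\varepsilon')N})$ time, with $\varepsilon'>0$ independent of $k$. This proves Theorem~\ref{thm:seth}.

\section{Lower Bound on Flips (Proof of Theorem~\ref{thm:long})}\label{sec:long}

We may assume $W\le\nu$. Let $n_1:=\nu$, and let $n_2$ be the largest integer with $n_2\le\mu/\nu$ and $n_2\equiv1\pmod4$. If $W<6$, put $n_3:=\lambda:=\eta:=1$. Otherwise, let $n_3$ be the largest integer with $n_3<W$ and $n_3\equiv1\pmod4$, and put $\lambda:=n_3+1$ and $\eta:=2$. In both cases, define
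\[
\rho:=7\lambda-\frac\eta2,\qquad d:=2\rho,\qquad \Lambda:=9\lambda-3\eta,\qquad s_k:=\frac\eta2+k-1\quad(k\in[n_3]).
\]
Then $s_{n_3}=\lambda-\eta/2$, $\Lambda\ge6\lambda$, and $5\lambda+2\eta+\Lambda=2\rho$. For $W=1$ we have $d=13$.

Let $S\subseteq[n_1]\times[n_2]\times[n_3]$ consist of the following triples, where congruences are modulo $4$:
\begin{itemize}
\item all $(i,j,k)$ with $j$ and $k$ odd;
\item for odd $k$, the triples $(n_1,j,k)$ with $j\equiv2$ and $(1,j,k)$ with $j\equiv0$;
\item the triples $(n_1,n_2,k)$ with $k\equiv2$ and $(1,1,k)$ with $k\equiv0$.
\end{itemize}
They form a winding grid path from $(1,1,1)$ to $(n_1,n_2,n_3)$. Membership in $S$ depends only on the residues of the coordinates and on which coordinates take their extreme values. So the complement of $S$ is a union of $O(1)$ \emph{boxes} $I_1\times I_2\times I_3$, where the $I_r\subseteq[n_r]$ need not be intervals. Fix such a list of boxes, and append three copies of the formal box $[n_1]\times[n_2]\times\emptyset$.

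\paragraph{Construction of the graph.}
Edges have length $\lambda$ unless stated otherwise. The \emph{left side} has the following parts.
\begin{itemize}
\item Vertices $x_1,\dots,x_{n_1}$, and a \emph{gate} for each subset of $[n_1]$ of the form $\{i\}$ or $\{i,i+1\}$. A gate is joined to $x_i$ for every $i$ in its set.
\item Vertices $z_0,z_1,z_2$, each joined to all gates. Each of $z_1,z_2$ has a pendant path of four edges, its \emph{tail}.
\item For each box $\beta=I_1\times I_2\times I_3$ in the list, a vertex $c_\beta$. It is joined to the gates whose sets avoid $I_1$, and to $z_0$ by an edge of length $\eta$.
\end{itemize}
The \emph{right side} is built in the same way on vertices $y_1,\dots,y_{n_2}$, using $I_2$ and primed names. To the left side only, we add:
\begin{itemize}
\item for each $r\in\mathbb Z_3$, a path of three edges from $h_r$ to $e_r$, where $h_r$ is joined to the gates whose least element is congruent to $r$ modulo $3$;
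\item the triangle $e_0e_1e_2$, and $n_1$ \emph{ballast} vertices, each joined to $e_0,e_1,e_2$.
\end{itemize}
We connect the sides by all edges $x_iy_j$ and, for each box $\beta$, by a comb between $c_\beta$ and $c'_\beta$ with a spine of length $\Lambda$. For each $k\in I_3$, this comb has a tooth with index $k$, whose base is at position $\rho-2\lambda-\eta-s_k$ from $c_\beta$. This position is an integer strictly between $0$ and $\Lambda$. Measured from $c'_\beta$, it is $\rho-3\lambda-\eta+s_k$. The graph has $\Theta(n_1)$ vertices and $\Theta(n_1n_2)$ edges, and all lengths lie in $[W]$.

For $s_1\le s\le s_{n_3}$, let $p(i,j,s)$ be the point of $x_iy_j$ at position $s$ from $x_i$. Its \emph{state} is the triple $(i,j,k)$ with $s_k\le s<s_k+1$. Let $\Ts$ and $\Tt$ be shortest path trees from $p(1,1,s_1)$ and $p(n_1,n_2,s_{n_3})$. Each contains the whole edge on which its root lies.

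\paragraph{Correctness.}
We first show that the center can travel along $S$, and then that it must.

\begin{lemma}
The trees $\Ts$ and $\Tt$ have their roots as centers, and $\Ts$ is reconfigurable to $\Tt$.
\end{lemma}
\begin{proof}
Consider a unit step of $S$. We associate tuples $(g_1,\ell_1,g_2,\ell_2)$ with it.
\begin{itemize}
\item For a step between $(i,j,k)$ and $(i+1,j,k)$, put $s:=s_k$ and take $(\gamma,s+\lambda,y_j,\lambda-s)$, where $\gamma$ is the left gate $\{i,i+1\}$. A step in the second coordinate is treated symmetrically.
\item For a step between $(i,j,k)$ and $(i,j,k+1)$, take $(x_i,s,y_j,\lambda-s)$ for every $s\in[s_k,s_{k+1}]$. Such steps occur only if $\eta=2$.
\end{itemize}
We claim that all these tuples are covers. Then, in the first case, $p(i,j,s_k)$ and $p(i+1,j,s_k)$ lie in a common lens. In the second case, the segment from $p(i,j,s_k)$ to $p(i,j,s_{k+1})$ lies in $Z$. So both roots lie in $Z$, and Proposition~\ref{prop:char} proves the lemma.

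In every case, some left gate has label at most $s+\lambda$, and some right gate has label at most $2\lambda-s$. Every vertex of a side is within $5\lambda$ of every gate of that side. For the added part of the left side, reach each $h_r$ and the inner vertices of its path through $z_0$; reach the vertices $e_r$ and the ballast through the path attached to the gate itself. So all labels on the two sides are at most $\rho$. Through $z_0$ and $z'_0$ we also have
\begin{equation}\label{eq:hub}
f(c_\beta)\le s+2\lambda+\eta,\qquad f(c'_\beta)\le3\lambda-s+\eta .
\end{equation}
Hence spine labels are at most $\rho$, and the base of a tooth with index $k'$ has label at most $\rho-|s-s_{k'}|$.

It remains to consider such a tooth with $|s-s_{k'}|<1$. Here $k'\in I_3$, and the ends of the step lie outside $\beta$. For a step in the first coordinate, this means that $\{i,i+1\}\cap I_1=\emptyset$ or $j\notin I_2$; the second coordinate is symmetric. For a step in the third coordinate, it means that $i\notin I_1$ or $j\notin I_2$. In each case, a direct edge from a gate improves one of the bounds \eqref{eq:hub} by $\eta$. The base then has label at most $\rho+|s-s_{k'}|-\eta$. This is at most $\rho-1$, since $s=s_{k'}$ or $\eta=2$.
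\end{proof}

\begin{lemma}\label{lem:states}
Every point of $Z$ has the form $p(i,j,s)$, and its state lies in $S$. If two feasible trees are adjacent, the states of their centers differ by at most one in each coordinate.
\end{lemma}
\begin{proof}
Tails on opposite sides are at distance $5\lambda$, so no center lies on a tail. A center is therefore within $\rho-4\lambda=3\lambda-\eta/2$ of each of $z_1,z_2,z'_1,z'_2$. Points of the left side are at distance at least $3\lambda$ from $z'_1$, and symmetrically. Combs are excluded as in Lemma~\ref{lem:Z}, because $\Lambda\ge6\lambda$. So a center lies on an edge $x_iy_j$, and the same bounds give $s_1\le s\le s_{n_3}$.

For $p=p(i,j,s)$ and a box $\beta$, we claim that
\begin{equation}\label{eq:far}
i\in I_1\ \Rightarrow\ \dist(p,c_\beta)\ge s+2\lambda+\eta,\qquad
j\in I_2\ \Rightarrow\ \dist(p,c'_\beta)\ge3\lambda-s+\eta .
\end{equation}
Let $i\in I_1$. A path from $p$ enters $c_\beta$ from its comb, from $z_0$, or from a gate not adjacent to $x_i$. The spine has length at least $6\lambda$, and $\dist(p,z_0)=s+2\lambda$. Such a gate is at distance at least $\min\{s+3\lambda,3\lambda-s\}\ge s+\lambda+\eta$ from $p$. This proves the first implication, and the second is symmetric. If the state $(i,j,k)$ were in $\beta$, the base of the tooth with index $k$ would be at distance at least $\rho-|s-s_k|>\rho-1$ from $p$. So the state of a center lies in $S$.

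Now let adjacent feasible trees $T,\tilde T$ have centers $p=p(i,j,s)$ and $p(\tilde\imath,\tilde\jmath,\tilde s)$. Take the cover from Lemma~\ref{lem:flip}. One of the three appended boxes $\beta$ has a comb with neither $g_1$ nor $g_2$ in its interior. This comb has no teeth, so the proof of Lemma~\ref{lem:bare} gives $f(c_\beta)+f(c'_\beta)+\Lambda\le2\rho+1$. By \eqref{eq:label} and \eqref{eq:far}, the left-hand side is at least $2\rho+|s-\tilde s|$. So the third coordinates differ by at most one.

The paths in $T$ from $p$ to $z_1$ and $z_2$ are shorter than $3\lambda$. Each thus passes only through $x_i$ and one gate of $x_i$. The same holds on the right side and in $\tilde T$. If $|i-\tilde\imath|\ge2$, then $x_i$ and $x_{\tilde\imath}$ share no gate. The $z_1$-$z_2$ paths of the two trees then differ, so $T\cup\tilde T$ has a cycle within the left side. It also has a cycle through $x_iy_j$, because this edge lies on the $z_1$-$z'_1$ path of $T$ but not on that of $\tilde T$. The union of two adjacent trees has only one cycle, so $|i-\tilde\imath|\le1$. Symmetrically, $|j-\tilde\jmath|\le1$.
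\end{proof}

\begin{lemma}\label{lem:ballast}
In a feasible tree with center $p(i,j,s)$, every ballast vertex is a leaf whose neighbor is $e_{i-1}$ or $e_i$, with indices modulo $3$.
\end{lemma}
\begin{proof}
Consider the last gate on the tree path from the center to a ballast vertex. At least five edges of length $\lambda$ follow it. Since $\rho<7\lambda$, the gate has depth less than $2\lambda$, so it is adjacent to $x_i$ and has depth $s+\lambda$. Exactly five edges therefore follow it, and they pass through $h_r$ and $e_r$ with $r\equiv i-1$ or $r\equiv i$. The ballast vertex has depth $s+6\lambda>\rho-\lambda$, so it has no child.
\end{proof}

\paragraph{Counting the flips.}
Take any reconfiguration sequence from $\Ts$ to $\Tt$. Choose a center of each tree, using the two roots at the ends. By Lemma~\ref{lem:states}, the states form a walk in $S$ from $(1,1,1)$ to $(n_1,n_2,n_3)$, and each step changes each coordinate by at most one.

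For odd $k$, consider the part of the walk that ends at the first visit to layer $k+1$ and starts at the last earlier visit to layer $k-1$. For the extreme layers, use the start or the end of the walk instead. These parts share no steps. In each of them, $(i,j)$ travels between $(1,1)$ and $(n_1,n_2)$, and all intermediate states lie in layer $k$. So $j$ passes through all even values, which force $i$ to be alternately $n_1$ and $1$. Altogether, $i$ travels between $1$ and $n_1$ at least $(n_2+1)(n_3+1)/4$ times.

By Lemma~\ref{lem:ballast}, every ballast vertex changes its neighbor during any period in which $i$ takes three consecutive values. A flip changes the neighbor of at most one ballast vertex. The number of flips is thus at least
\[
n_1\left\lfloor\frac{n_1-1}{2}\right\rfloor\frac{(n_2+1)(n_3+1)}{4}=\Omega\bigl(mn\min\{W,n\}\bigr),
\]
which proves Theorem~\ref{thm:long}.

\section{Concluding Remarks}\label{sec:end}

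We have determined the worst-case number of flips for \RST\ up to a constant factor and, under SETH, the exponent of its running time at every density. For lengths in $[W]$, binary search also finds the least $d$ that permits a reconfiguration, in $O(m^2n\log n\log(nW))$ time.

Two questions remain. The instances of Theorem~\ref{thm:seth} have $d=n^{1-o(1)}$, so they do not determine the best running time for unit lengths and constant $d$. Also, our sequences have optimal length only in the worst case. We have not settled the complexity of finding a shortest sequence for a given instance.

\end{document}
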